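\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\pp}{{\bf P}}
\newcommand{\oo}{{\cal O}}
\newcommand{\rr}{{\cal R}}
\newcommand{\dd}{{\cal D}}
\newcommand{\lem}{{\rm sl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Multiplicity Estimates and the Elliptic Analogue\\ of Gel'fond's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\wp$ be a Weierstrass function with algebraic invariants and complex
multiplication. We study the eight numbers $x_i$, $y_j$, $\wp(x_iy_j)$,
$1\le i,j\le 2$, a case which Gel'fond's method misses by a constant factor.
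Assuming that they generate a field of transcendence degree one, we give an
explicit lower bound for the degrees of the four values of $\wp$ in this field.
One consequence is that the lemniscate constant $\varpi$ is not a rational
function over $\Q$ of $\lem(\sqrt2\,\varpi)$. The proof combines a multiplicity
estimate with asymptotically optimal constant and a criterion which uses all the
conjugates of an algebraic approximation.
\end{abstract}

\section*{Introduction}

Suppose $G$ is a commutative algebraic group and $\Omega\subset G$ is a finite
set. Consider the map which sends a section of a line bundle to its jets at the
points of $\Omega$. A multiplicity estimate says when this map is injective and
an interpolation estimate says when it is surjective. Fischler and Nakamaye
\cite{FN} obtained very precise interpolation estimates from Seshadri constants.
They left aside jets which favour an analytic subgroup, and they hoped that the
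geometric approach would eventually give new transcendence results. In most
transcendence proofs the constants in these estimates play no role. Here we treat
a problem in which they decide the outcome.

Let $\wp$ be a Weierstrass function with algebraic invariants $g_2,g_3$, let $E$
be the associated elliptic curve, and let $\exp_E:\C\to E(\C)$ be its exponential
map. Throughout the paper $\oo={\rm End}(E)$ is an order of discriminant
$-\Delta$ in an imaginary quadratic field $k$. Gel'fond's problem asks whether
$\log\alpha$ and $\alpha^\beta$ are algebraically independent for algebraic
$\alpha$ and quadratic $\beta$ (see \cite{W2}). Its elliptic analogue asks the
same of $u$ and $\wp(\beta u)$, where $u\ne0$, the point $\exp_E(u)$ is
algebraic, and $\beta$ is quadratic over $k$. More generally, suppose $x_1,x_2$
are linearly independent over $k$ and so are $y_1,y_2$. Then two of the numbers
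$x_i,y_j,\wp(x_iy_j)$ should be algebraically independent. We measure the
complexity of a possible counterexample as follows.

\begin{definition}
Suppose $F\subset\C$ is a finitely generated field of transcendence degree one
containing $k(g_2,g_3)$, and suppose $\exp_E(z)\in E(F)$. We put
$$
d_F(z)=[F:\Q(\wp(z))]
$$
if the point $\exp_E(z)$ is not algebraic, and $d_F(z)=0$ if it is.
\end{definition}

\begin{theorem}\label{main}
Let $x_1,x_2\in\C$ be linearly independent over $k$, and let $y_1,y_2\in\C$ be
linearly independent over $k$. Suppose $F\subset\C$ is a finitely generated field
of transcendence degree one which contains $k(g_2,g_3,x_1,x_2,y_1,y_2)$ and over
which the four points $\exp_E(x_iy_j)$ are defined. Write $d_{ij}=d_F(x_iy_j)$.
Then
$$
\sqrt{d_{11}d_{22}}+\sqrt{d_{12}d_{21}}\ \ge\ \frac{27\pi}{\sqrt{10\Delta}}.
$$
\end{theorem}

No measure of linear independence is assumed, and the heights of the equations
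defining $F$ do not appear. For Gel'fond's problem we obtain the following
statement. Note that $\wp(\beta u)$ is finite and transcendental by Schneider's
theorem \cite{Sc}.

\begin{cor}\label{cor1}
Suppose $\beta\notin k$ is a root of a monic quadratic polynomial over $\oo$. Let
$u\neq0$ be such that $P=\exp_E(u)$ is algebraic.
\begin{itemize}
\item[$(i)$] The degree, finite or infinite, of
$k(g_2,g_3,\beta,P,\wp(\beta u),\wp'(\beta u),u)$ over $\Q(\wp(\beta u))$ is at
least $27\pi/\sqrt{10\Delta}$.
\item[$(ii)$] If $\Delta\le11$, $g_2,g_3\in k$ and $P\in E(k(\beta))$, then
$$
u\notin k\big(\beta,\wp(\beta u),\wp'(\beta u)\big).
$$
\end{itemize}
\end{cor}

The number $u$ may be a period. Let $\lem$ denote the lemniscate sine and
$\varpi=\Gamma(1/4)^2/\sqrt{8\pi}$ the lemniscate constant.

\begin{cor}\label{cor2}
If the positive integer $n$ is not a square then
$$
\varpi\notin\Q\big(i,\sqrt n,\lem(\sqrt n\,\varpi),\lem'(\sqrt n\,\varpi)\big).
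$$
In particular $\varpi+\lem(\sqrt2\,\varpi)$, $\varpi\,\lem(\sqrt2\,\varpi)$ and
$\lem(\sqrt2\,\varpi)/\varpi$ are irrational.
\end{cor}

To our knowledge even these three irrationality statements are new. Our results
do fall short of algebraic independence: they exclude only relations of small
degree, and Corollary \ref{cor1} says nothing when $\Delta$ is large.

\medskip

We regard $F$ as the function field of a curve and specialize the eight numbers
at algebraic points of this curve. A multiplicity estimate, which asymptotically
loses nothing against the dimension count, provides a non-zero determinant at
each point close to the original one. We bound this determinant at every distance
from the original point, so that conjugates which are only moderately close also
contribute. The product formula then gives an inequality which, if the $d_{ij}$
are too small, is contradicted by the box principle.

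\medskip

The paper is organized as follows. In \S\ref{secback} we collect the facts needed
about $E$ and about the curve attached to $F$, and we discuss earlier work. The
multiplicity estimate is established in \S\ref{secmult}. In \S\ref{secapprox} we
estimate the determinant and prove the criterion to which it is applied. Theorem
\ref{main} and its corollaries are deduced in \S\ref{secproofs}.

\section{Background}\label{secback}

This section contains local estimates on $E$ (\S\ref{subE}), a description of the
specializations we use (\S\ref{subC}), and a comparison with known results
(\S\ref{subprev}). Heights are absolute and logarithmic, and $\|\cdot\|$ is the
maximum norm.

\subsection{Elliptic Curves with Complex Multiplication}\label{subE}

Put $k_0=k(g_2,g_3)$. We embed $E$ in $\pp^2$ by means of
$\Theta=(\sigma^3,\sigma^3\wp,\sigma^3\wp')$, where $\sigma$ is the Weierstrass
sigma function. These entire functions have no common zero, so quasi-periodicity
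gives
\begin{equation}\label{theta}
\big|\log\|\Theta(z)\|\big|=O(1+|z|^2).
\end{equation}
The N\'eron--Tate height $\hat h$ is normalized so that the height in $\pp^2$ is
$3\hat h+O(1)$. The height of the coordinate $\wp$ is then $2\hat h+O(1)$, and
$\hat h(sP)=|s|^2\hat h(P)$ for $s\in\oo$.

A {\em lift} at a point $P$ of $E$ is a triple of power series in $z$, with
non-zero constant term, giving homogeneous coordinates for $P+\exp_E(z)$.

\begin{lemma}\label{padic}
There are a constant $p_0$ and numbers $0<\rho_p\le1$, indexed by the primes,
with
$$
\sum_{p\le X}\log(1/\rho_p)=\tfrac12\log X+O(1)
$$
and the following property. For every embedding of $k_0$ in $\C_p$ and every
$P\in E(\C_p)$, there is a lift $\sum a_nz^n$ at $P$ such that $\|a_0\|=1$,
$\|a_n\|\le\rho_p^{-n}$ for all $n$, and $\|a_n\|\le1$ if $p>\max(n,p_0)$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{padic}}
Choose $p_0\ge3$ so that every $p>p_0$ is unramified in $k_0$ and the Weierstrass
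equation is integral with good reduction above $p$.

For $p\le p_0$, use a standard affine chart in which $P$ has integral
coordinates. In each of the three charts the invariant derivation is given by
fixed polynomials. Hence $n!a_n$ grows at most geometrically, uniformly in $P$,
and some $\rho_p>0$ works.

For $p>p_0$, let $w=-2\wp/\wp'=\sum c_nz^n$ be the parameter of the formal group.
Translation by $P$ is given by three integral power series in $w$ whose constant
term has norm $1$. It is therefore enough to bound the $c_n$. The numbers $n!c_n$
are integral (\cite{Si} IV.5.5). This proves the last assertion and allows
$\rho_p=p^{-1/(p-1)}$, which is the value we take when $p$ splits in $k$.

If $p$ is inert, the reduction is supersingular by Deuring's theorem
(\cite{La} Chapter 13, \S4), and we take $\rho_p=p^{-1/(p^2-1)}$. Indeed, since
$p$ is unramified, $[p](w)$ is congruent modulo $p$ to a series in $w^{p^2}$.
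Thus $|[p](w)|=|pw|$ for $|w|<\rho_p$, and the formal logarithm
$z=\lim p^{-n}[p^n](w)$ satisfies $|z|=|w|$ on this disc. After both variables
are rescaled to the unit disc, the logarithm is an integral series with linear
coefficient $1$. The same is true of its inverse, so $|c_n|\le\rho_p^{1-n}$.

The formula for the sum now follows from Mertens' estimate for the primes which
split in $k$.

\subsection{The Curve Attached to $F$}\label{subC}

We keep the hypotheses of Theorem \ref{main}. Dividing the $x_i$ and multiplying
the $y_j$ by $x_1$, we may assume $(x_1,x_2)=(1,\xi)$. Put
$P_{ij}=\exp_E(x_iy_j)$. These points are not all torsion, since otherwise $y_1$
and $y_2$ would lie in the $k$-line spanned by the periods.

Write $F=\Q(\theta,\omega)$, where $\theta$ is transcendental and $\omega$ is
integral over $\Z[\theta]$ of degree $e=[F:\Q(\theta)]$. The minimal polynomial
of $\omega$ defines an affine curve over $\Q$. Removing finitely many fibres of
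$\theta$, we obtain a curve $C$ on which $\theta$ is \'etale and on which
$\xi,y_1,y_2$ and the elements of $k_0$ are regular. Each $q\in C(\C)$ gives
specializations $\xi(q)$, $y_j(q)$, $P_{ij}(q)$. The inclusion $F\subset\C$ is a
non-algebraic point $q_0\in C(\C)$.

Fix a small $0<\varrho\le1$, so that $\zeta(q)=(\theta(q)-\theta)/\varrho$ is a
coordinate on a neighbourhood $\{|\zeta|\le2\}$ of $q_0$. Let $U$ be the smaller
neighbourhood $\{|\zeta|\le1\}$, and set
$$
r(q)=-\log|\zeta(q)|\quad\mbox{for }q\in U,\qquad r(q)=0\quad\mbox{for }q\notin U.
$$
The elements of $k_0$ are constant on $U$. Since $k$ is not real, $U$ is disjoint
from its complex conjugate.

For algebraic $q$ we write $h(q)=h(\theta(q))$. If $f$ is a rational function on
a geometric component of $C$, then
\begin{equation}\label{neron}
h(f(q))/h(q)\to\deg f/\deg\theta\qquad\mbox{as }h(q)\to\infty
\end{equation}
on that component (\cite{HS} Proposition B.3.5). In particular, for every
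$\varepsilon>0$,
\begin{equation}\label{heights}
\hat h(P_{ij}(q))\le\Big(\frac{d_{ij}}{2e}+\varepsilon\Big)h(q)+O_\varepsilon(1),
\qquad h(1:\xi(q):y_1(q):y_2(q))=O(h(q)+1).
\end{equation}
The next lemma takes the place of a measure of linear independence.

\begin{lemma}\label{nondeg}
Let $Q\ge1$. At every algebraic point close enough to $q_0$, the specializations
of $\xi,y_j,P_{ij}$ satisfy the following conditions.
\begin{itemize}
\item[$(a)$] If $s\in\oo^2\setminus\{0\}$ and $s_1y_1+s_2y_2=0$, then the points
$s_1P_{i1}+s_2P_{i2}$, $i=1,2$, are not both torsion.
\item[$(b)$] If $s\in\oo^2\setminus\{0\}$ and $s_1+s_2\xi=0$, then the points
$s_1P_{1j}+s_2P_{2j}$, $j=1,2$, are not both torsion.
\item[$(c)$] Neither $s_1y_1+s_2y_2$ nor $s_1+s_2\xi$ vanishes for $s\in\oo^2$
with $0<\|s\|\le Q$, and some $P_{ij}$ has order, finite or infinite, greater
than $Q$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{nondeg}}
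Condition $(c)$ is open and holds at $q_0$. By symmetry it remains to prove
$(a)$. We show that only finitely many algebraic points $q$ near $q_0$ violate
it, which is enough because $q_0$ is not algebraic.

If $y_2/y_1$ is constant there are no such points, so assume it is not. A
violating point has $(y_2/y_1)(q)\in k$ and hence has bounded degree. If all the
$P_{ij}$ are constant, the vectors $s$ giving two torsion points lie in one
$k$-line. Then $(y_2/y_1)(q)$ has a prescribed value and we are done.

Otherwise, on the geometric component through $q_0$, consider
$$
H_q(s)=\sum_i\hat h\big(s_1P_{i1}(q)+s_2P_{i2}(q)\big),\qquad
H(s)=\sum_i\deg\big(s_1P_{i1}+s_2P_{i2}\big).
$$
Both extend from $\oo^2$ to semi-positive Hermitian forms on $\C^2$. The form $H$
is non-zero and its kernel is defined over $k$, so $H(y_2,-y_1)>0$. By
(\ref{neron}), $H_q/h(q)$ tends to a positive multiple of $H$ as $h(q)\to\infty$.
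A violating point has $H_q(y_2(q),-y_1(q))=0$. Those close to $q_0$ therefore
have bounded height, and Northcott's theorem concludes the proof.

\subsection{Connection with Previous Results}\label{subprev}

Gel'fond's method produces polynomials in $\theta$ of degree $\delta$ and
logarithmic height $\eta$ which are small at $\theta$. It succeeds when the
logarithm of the inverse of this value is much larger than $\delta\eta$. In this
way Masser and W\"ustholz \cite{MW} proved that $\wp(\beta u)$ and
$\wp(\beta^2u)$ are algebraically independent when $\beta$ is cubic over $k$.
Other results of this kind can be found in \cite{Ch} and \cite{T}. For the eight
numbers considered here the two quantities have the same order of magnitude, and
the method stops.

One exception occurs when a row or a column of $(P_{ij})$ is algebraic. The left
hand side in Theorem \ref{main} is then zero, so no field $F$ exists. This is the
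analogue of the theorem of Brownawell \cite{Br} and Waldschmidt \cite{W1}. It
does not require sharp constants and we claim no novelty for it. In the
multiplicative problem the pair $\pi,e^\pi$ was settled by Nesterenko \cite{Ne}
using modular functions. We know of no similar approach to $u$ and
$\wp(\beta u)$.

Several of our tools come from earlier work. Cutting down the dimension of a zero
locus by translation and differentiation goes back to the zero estimates of
Masser, W\"ustholz and Philippon \cite{P}; see \cite{EKL}, \cite{N} and \cite{FN}
for geometric versions. Lemma \ref{deriv} is a form of the Anderson--Baker--Coates
device for differentiating without raising the degree much. Interpolation
determinants are due to Laurent \cite{Lau}. Roy and Waldschmidt \cite{RW} showed
how to derive algebraic independence from them through algebraic approximations,
and Laurent and Roy \cite{LR} observed that such determinants are small together
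with their derivatives. Proposition \ref{criterion} develops this observation
with an exact constant. Chudnovsky \cite{Ch} exploited the small denominators of
elliptic functions with complex multiplication. Finally, we took from the proof
that $\pi$ has irrationality exponent $2$ \cite{O} the idea of combining weighted
jets, a sharp dimension count, and an expansion of the determinant transverse to
the analytic subgroup.

\section{Weighted Orders of Vanishing}\label{secmult}

In this section $\xi,y_1,y_2\in\C$ and $P_{ij}\in E(\C)$ are arbitrary. After two
general lemmas in \S\ref{subgen}, we prove the multiplicity estimate in
\S\ref{subest}.

\subsection{General Properties}\label{subgen}

Let $G=G_a\times E^2$ and define a homomorphism $\gamma:\oo^2\to G$ by
$$
\gamma(s)=(s_1y_1+s_2y_2,\ s_1P_{11}+s_2P_{12},\ s_1P_{21}+s_2P_{22}).
$$
The Lie algebra of $G$ has standard coordinates $(X,z_1,z_2)$. We use instead the
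coordinates $(t,u_1,u_2)$ given by
\begin{equation}\label{coord}
X=t+u_1,\qquad z_1=t,\qquad z_2=\xi t+u_2,
\end{equation}
and we write $\partial=\partial/\partial t$.

Let $V(D_0,D_1,D_2)$ be the space of polynomials in $X$ of degree less than $D_0$
whose coefficients are sections of the line bundle on $E^2$ attached to
$D_1(0\times E)+D_2(E\times0)$. It has dimension $D_0D_1D_2$. By means of theta
functions we view its elements as entire functions on the Lie algebra.

Fix an integer $T\ge1$ and give $t^\tau u_1^{b_1}u_2^{b_2}$ the weight
$\tau/T+b_1+b_2$. For $g\in G$, let $\nu_g(f)$ be the least weight of a monomial
occurring in the Taylor series of $f$ at a logarithm of $g$.

\begin{lemma}\label{local}
Give the coordinates of $\C^n$ the weights $1/T,1,\ldots,1$. If $n$ germs of
weighted order at least $m$ have an isolated common zero at the origin, its
multiplicity is at least $Tm^n$.
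\end{lemma}

\noindent{\bf Proof of Lemma \ref{local}}
Replace each of the last $n-1$ coordinates by its $T$-th power. The multiplicity
is multiplied by $T^{n-1}$. The new germs have ordinary order at least $Tm$, so
the new multiplicity is at least $(Tm)^n$.

\begin{lemma}\label{deriv}
Suppose $M$ divides $D_1$ and $D_2$, with quotients at least $2$. Let
$f\in V(D_0,D_1,D_2)$, let $A\subset G$ be finite, and let $j\ge0$. There is a
subspace
$$
V'\subset V\big(D_0,(1+1/M)D_1,(1+1/M)D_2\big)
$$
whose set of common zeros is
$\{g\in G:\nu_{g+a}(f)>j\mbox{ for all }a\in A\}$, and such that
$\nu_g(f')\ge\min_{a\in A}\nu_{g+a}(f)-j$ for all $f'\in V'$ and $g\in G$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{deriv}}
For $\vartheta\in V(1,D_1/M,D_2/M)$ consider $f(z+w)\vartheta(z-Mw)$, where $z$
and $w$ lie in the Lie algebra. The factors of automorphy are exponentials of
affine functions, and that of $f$ is the $M$-th power of that of $\vartheta$. So
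the terms in $w$ cancel, and for each $w$ the product lies in
$V(D_0,(1+1/M)D_1,(1+1/M)D_2)$ as a function of $z$.

Let $V'$ be spanned by the Taylor coefficients in $w$ of weight at most $j$,
taken at logarithms of the points of $A$, for all $\vartheta$. The functions
$\vartheta$ have no common zero, which gives the first assertion. The second
follows from the Leibniz rule.

\subsection{A Multiplicity Estimate with Optimal Constant}\label{subest}

Put $\kappa=2\pi/\sqrt\Delta$, so that $\oo$ has asymptotically $\kappa Y$
elements with $|s|^2\le Y$. Fix $\lambda,\mu>0$. Let $M$ be a large integer and
$S$ a large multiple of $3M$. Set
$$
T=\frac{S^4}{M},\qquad m(s)=1-\frac{\mu^{-1}|s_1|^2+\mu|s_2|^2}{S^2},\qquad
D_0=\frac{S^4}{3},\qquad D=\Big(1-\frac{c_1}{M}\Big)\frac{\kappa MS^2}{\sqrt{40}},
$$
where the constant $c_1$, depending only on $\mu$, is chosen below. Let $D_1$ and
$D_2$ be the largest multiples of $3M$ not exceeding $\lambda D$ and $D/\lambda$
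respectively. Write $V=V(D_0,D_1,D_2)$.

From now on $M$ is fixed while $S\to\infty$. The constants implied by $O$ and
$\gg$ may depend on $M$, except in the expression $O(1/M)$.

\begin{theorem}\label{mult}
For each $M>c_1$ there is a $Q$ such that the following holds for all large $S$.
If $\xi,y_j,P_{ij}$ satisfy conditions $(a)$, $(b)$, $(c)$ of Lemma \ref{nondeg},
then no non-zero $f\in V$ satisfies
$$
\nu_{\gamma(s)}(f)\ge M\,m(s)\quad\mbox{for all }s\in\oo^2 .
$$
The lower bound required of $S$ does not depend on $\xi,y_j,P_{ij}$.
\end{theorem}

By (\ref{counts}) below, the number of conditions is $(1+O(1/M))\dim V$. Thus the
estimate is asymptotically optimal, and it also shows that all but a proportion
$O(1/M)$ of the jets can be interpolated.

\medskip

\noindent{\bf Proof of Theorem \ref{mult}}
Suppose such an $f$ exists. Let $A_1=\{\gamma(s):\|s\|\le S/M\}$ and
$A_2=A_1+A_1$. For $j=1,2$, let $V_j$ be the space given by Lemma \ref{deriv} for
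$A_j$ and $j$, and let $Z_j\subset G$ be its set of common zeros.

We start with two remarks. First, the solutions in $\oo^2$ of $s_1y_1+s_2y_2=0$
lie in a complex line, and by $(c)$ they are more than $Q$ apart. Hence, for
$S\ge Q$,
\begin{equation}\label{xvalues}
X\mbox{ takes }\gg Q^2S^2\mbox{ values on }A_1 .
\end{equation}
Second, every connected algebraic subgroup of $G$ is the product of a subgroup of
$G_a$ and a subgroup of $E^2$. An irreducible subvariety everywhere tangent to
$\partial$ is stable under the Zariski closure of the corresponding one-parameter
subgroup. It is therefore either $G$ or a translate of $G_a\times B$, where
$B\subset E^2$ is an elliptic curve tangent to $(1,\xi)$.

\medskip

We claim that $\dim Z_1\le1$. Suppose $W\subset Z_1$ is an irreducible surface.
Then $\nu_g(f)>1$ at every point $g$ of $W+a$, for each $a\in A_1$.

If $W$ is not tangent to $\partial$, then at a general point its local equation
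has weighted order $1/T$. So each $W+a$ occurs in the divisor of $f$ with
multiplicity greater than $T$. If $X$ is not constant on $W$, restriction to a
general translate of one of the two factors $E$ gives $T\le\max(D_1,D_2)=O(S^2)$,
which is false. If $X$ is constant on $W$, there are at most $D_0/T=M/3$
translates $W+a$, contrary to (\ref{xvalues}).

If $W$ is tangent to $\partial$, it is a translate of $G_a\times B$ as above. The
tangent line of $B$ is defined over $k$, so $B$ lies in the kernel of a non-zero
map $(s_1,s_2):E^2\to E$ with $s_1+s_2\xi=0$. By $(b)$ there are $\gg S^2$
distinct translates $W+a$. Since $D_1+D_2=O(S^2)$, the degree of $B$ is bounded
independently of $Q$ and $S$. Only finitely many elliptic curves in $E^2$ have
bounded degree, and $(c)$ excludes them all when $Q$ is large. This proves the
claim.

\medskip

Next we show that $Z_2$ is finite. Suppose $W\subset Z_2$ is an irreducible
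curve. Every element of $V_1$ has weighted order greater than $1$ along $W+a$, for
each $a\in A_1$. By the claim we can choose $f_1,f_2\in V_1$ whose divisors on
$G$ have no common component. Let $\Gamma$ be the intersection cycle of the
closures of these divisors in $\pp^1\times E^2$.

By the second remark, $\partial$ is not tangent to $W+a$ at a general point.
Through such a point choose a plane, in the coordinates (\ref{coord}), which
contains the direction $\partial$ and is transverse to the curve. Lemma
\ref{local} on this plane shows that $W+a$ has multiplicity at least $T$ in
$\Gamma$.

If $W$ is a translate of $G_a$, we intersect $\Gamma$ with a fibre of $X$. The
number of distinct curves $W+a$ is then $O(D_1D_2/T)=O(1)$. But by the last part
of $(c)$ it is at least $Q$, a contradiction when $Q$ is large.

Otherwise we intersect $\Gamma$ with the pull-back of $0\times E+E\times0$. The
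number of distinct curves $W+a$ is then $O(D_0(D_1+D_2)/T)=O(S^2)$. The
stabilizer of $W$ does not contain $G_a$, so $X$ vanishes on it. By
(\ref{xvalues}) there are $\gg Q^2S^2$ distinct curves, which is again a
contradiction when $Q$ is large.

\medskip

Consequently three general elements of $V_2$ have finitely many common zeros in
$G$. By Lemma \ref{deriv}, at each point $\gamma(s)$ with $m(s)>0$ they have
weighted order at least $Mm(s)-c$, where $c>0$ depends only on $\mu$. These
points are distinct by $(a)$. We apply Lemma \ref{local} and B\'ezout's
inequality for isolated zeros on $\pp^1\times E^2$ (\cite{Fu} \S12.2), and find
$$
T\sum_s\max(0,Mm(s)-c)^3\le6(1+1/M)^2D_0D_1D_2 .
$$
Dividing by $\kappa^2M^2S^8/20$ gives
$$
(1-c/M)^5+o(1)\le(1+1/M)^2(1-c_1/M)^2 .
$$
With $c_1=3c+2$ this is false for large $S$, and Theorem \ref{mult} follows.

\section{Algebraic Points Near a Transcendental Point}\label{secapprox}

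We return to the curve $C$ of \S\ref{subC}. Let $\delta,\eta>0$, and let
$\varphi$ be a continuous, concave, non-decreasing function on $[0,\infty)$ which
vanishes at $0$ and is eventually constant. We call $(\varphi,\delta,\eta)$
{\em admissible} if every algebraic point $q$ of $C$ satisfies
\begin{equation}\label{adm}
2\sum_{q'}\varphi(r(q'))\le[\Q(q):\Q]\,\big(\eta+\delta h(q)\big),
\end{equation}
where $q'$ runs over the conjugates of $q$ over $\Q$. We put
$$
I(\varphi)=\int_0^\infty\varphi'(r)^2\,dr .
$$
In \S\ref{subdet} we construct admissible triples, and in \S\ref{subcrit} we
bound $I(\varphi)$ from above for any such family.

\subsection{The Determinant}\label{subdet}

Fix a real number $d>\sqrt{d_{11}d_{22}}+\sqrt{d_{12}d_{21}}$, and choose
$\lambda,\mu>0$ with
\begin{equation}\label{lm}
\lambda\mu\,d_{11}+\frac{d_{22}}{\lambda\mu}+\frac{\lambda}{\mu}\,d_{12}
+\frac{\mu}{\lambda}\,d_{21}<2d .
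\end{equation}
We use the parameters of \S\ref{subest}. The notation $a\approx b$ means that
$a/b=1+O(1/M)$ once $S$ is large in terms of $M$.

\begin{prop}\label{measure}
For each large $M$ and all large $S$ there is an admissible triple with
$$
\delta\approx\frac{\kappa dMS^4}{6\sqrt{40}\,e},\qquad
\eta\approx\frac{S^4\log S}{3},\qquad
I(\varphi)\approx\frac{3\kappa^2MS^8\log S}{80},
$$
and with $\varphi'=O(1)$ and $\varphi=O(S^8\log S)$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{measure}}
Let $\rr$ be the set of $(s,\tau,b)\in\oo^2\times\Z_{\ge0}\times\Z_{\ge0}^2$ such
that $\tau/T+|b|<Mm(s)$, where $|b|=b_1+b_2$. Put $N=\dim V$. In the five
variables $|s_1|^2,|s_2|^2,\tau,b_1,b_2$ the set $\rr$ is described by a simplex.
Comparing sums with integrals, we obtain
\begin{equation}\label{counts}
|\rr|\approx N\approx\frac{\kappa^2M^2S^8}{120},
\end{equation}
\begin{equation}\label{means}
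\sum_\rr\tau\approx\frac{NS^4}{6},\qquad \sum_\rr|b|\approx\frac{NM}{3},\qquad
\sum_\rr|s_1|^2\approx\frac{N\mu S^2}{6},\qquad
\sum_\rr|s_2|^2\approx\frac{NS^2}{6\mu}.
\end{equation}
Define
$$
B=1+\frac1N\sum_\rr|b|,\qquad r_0=\frac{12N\log S}{(2B)^3},\qquad
\Phi(r)=\frac34(12N\log S)^{1/3}r^{2/3}-Br .
$$
Then $\Phi'(r)=B\big((r_0/r)^{1/3}-1\big)$, and $r_0$ has the order of magnitude
of $S^8\log S$. Let $\varphi$ equal $(1-1/M)\Phi$ on $[r_0/M^3,r_0]$, and extend
it continuously so that it is linear on $[0,r_0/M^3]$ with $\varphi(0)=0$ and
constant on $[r_0,\infty)$. This function is concave, with $\varphi'=O(1)$ and
$\varphi=O(S^8\log S)$. Since $\int_0^1(x^{-1/3}-1)^2dx=1$,
$$
I(\varphi)\approx B^2r_0=\frac{3N\log S}{2B}\approx\frac{3\kappa^2MS^8\log S}{80}.
$$

It remains to prove (\ref{adm}). Take $Q$ as in Theorem \ref{mult}. There is an
$r_1$, independent of $S$, such that the conclusion of Lemma \ref{nondeg} holds
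at all algebraic points with $r(q)>r_1$. If no conjugate of $q$ has this
property, the left hand side of (\ref{adm}) is $O([\Q(q):\Q])$ and there is
nothing to prove. So we may assume $r(q)>r_1$. We specialize all the data at $q$
and put $K=\Q(q)$, a field containing $k_0$. All implied constants below are
independent of $q$.

\medskip

{\em Step 1: a non-zero determinant.}
Choose a basis of $V$ consisting of products $X^jm_1m_2$, where $0\le j<D_0$ and
$m_i$ is a monomial of degree $D_i/3$ in the homogeneous coordinates of the
$i$-th factor $E$. For each $s$, choose lifts over $K$ at the two elliptic
components of $\gamma(s)$, with constant terms $Y_{s,1},Y_{s,2}\in K^3$. Form the
matrix whose columns are indexed by the basis, and whose row $(s,\tau,b)\in\rr$
consists of the coefficients of $t^\tau u_1^{b_1}u_2^{b_2}$ at $\gamma(s)$. By
Theorem \ref{mult} it has rank $N$.

Order the rows so that $\tau+|b|$ is non-decreasing. Let $\rr'$ be the set of
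rows which are not in the span of the preceding ones, and let $\dd\in K^\times$
be the corresponding minor. For a place $v$ of $K$ put
$$
\ell_v=\log|\dd|_v-\sum_{\rr'}\sum_{i=1}^2\frac{D_i}{3}\log\|Y_{s,i}\|_v .
$$
A change of lifts multiplies all the series at $\gamma(s)$ by a unit. This scales
each row by the constant term of the unit and adds to it a combination of
preceding rows. Thus neither $\rr'$ nor $\ell_v$ changes, and we may compute
$\ell_v$ with any lifts defined over an extension of $K_v$.

\medskip

{\em Step 2: bounds valid at every place.}
Put $h_v=\log\|(1,\xi,y_1,y_2)\|_v$ and $\tau'=\sum_{\rr'}\tau$. Note that
$j<S^4$ and $\tau+|b|<S^4$. If $v$ lies over a prime $p\le S^4$, the lifts of
Lemma \ref{padic} give
\begin{equation}\label{finite}
\ell_v\le(\tau'+NM)\log(1/\rho_p)+2NS^4h_v .
\end{equation}
For $p>S^4$ the same bound holds without the first term.

If $v$ is archimedean, we use the lifts given by the function $\Theta$ of the
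corresponding conjugate of $E$, at logarithms in a fixed fundamental domain.
Apply Cauchy's inequality on $|t|=S/\max(1,|\xi|_v)$, $|u_1|=|u_2|=1$. By
(\ref{theta}), each entry is at most $S^{j-\tau}\exp(2S^4h_v+O(S^4))$. The sum of
the exponents $j$ over the columns is at most $NS^4/6$. Hence
\begin{equation}\label{infinite}
\ell_v\le(NS^4/6-\tau')\log S+2NS^4h_v+O(NS^4).
\end{equation}

\medskip

{\em Step 3: the conjugates lying in $U$.}
We show that if $v$ corresponds to a conjugate $q'\in U$, then $N\varphi(r(q'))$
may be subtracted from the right hand side of (\ref{infinite}).

Let $z_{ij}(\zeta)$ be the holomorphic logarithm of $P_{ij}$ on $U$ whose value
at $q_0$ is the original number $x_iy_j$. These functions give logarithms of the
points $\gamma(s)$. Their coordinates (\ref{coord}) satisfy
$$
|t_s|\le c_2S,\qquad |u_{s,1}|,\,|u_{s,2}|\le c_2S|\zeta|
$$
for a constant $c_2\ge1$, because $u_{s,1}$ and $u_{s,2}$ vanish at $\zeta=0$.
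Let $\dd(\zeta)$ be the determinant with rows $\rr'$ formed from the entire
functions $X^jm_1(\Theta(z_1))m_2(\Theta(z_2))$ at these logarithms. It is
holomorphic in $\zeta$, and (\ref{theta}) gives
$\ell_v\le\log|\dd(\zeta(q'))|+O(NS^4)$.

By the three circles theorem, the function
$$
\psi(r)=\max_{|\zeta|=\exp(-r)}\log|\dd(\zeta)|
$$
is convex, and it is non-increasing. The argument of Step 2 shows that
$\psi(0)\le\psi_0$, where $\psi_0=(NS^4/6-\tau')\log S+O(NS^4)$. We claim that
\begin{equation}\label{psi}
\psi(r)\le\psi_0-N\varphi(r)\qquad\mbox{for all }r\ge0 .
\end{equation}
By convexity and monotonicity it suffices to treat $r_0/M^3\le r\le r_0$.

Expand each column function at the origin in the monomials $t^nu^{b'}$. By
(\ref{theta}) and Cauchy's inequality on $|t|=S^3$, $|u_1|=|u_2|=1$, the
coefficient of $t^nu^{b'}$ is at most $S^{-3n}\exp(O(S^8))$. When
$|\zeta|=\exp(-r)$, the entry of this monomial in the row $(s,\tau,b)$ is at most
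$$
(2c_2S)^{n+|b'|}\exp(r|b|-r|b'|).
$$
By the Cauchy--Binet formula, it follows that
$$
|\dd(\zeta)|\le\exp\big(N(B-1)r+O(NS^8)\big)
\sum_J\exp\Big(-\sum_{(n,b')\in J}(w_1n+w_2|b'|)\Big),
$$
where $J$ runs over the $N$-element subsets of $\Z_{\ge0}^3$ and
$$
w_1=2\log S-\log(2c_2),\qquad w_2=r-\log(2c_2S).
$$

Attach a unit cube to each point of $J$. Among the subsets of the positive octant
of volume $N$, the integral of $w_1n+w_2|b'|$ is least on the simplex where this
form is at most $(6Nw_1w_2^2)^{1/3}$. Therefore
$$
\sum_{(n,b')\in J}(w_1n+w_2|b'|)\ge
N\Big(\frac34(6Nw_1w_2^2)^{1/3}-\frac{w_1}2-w_2\Big).
$$
We use this bound for a fraction $1-1/\log S$ of the exponent. The remaining
fraction is at least $\sum_J(n+|b'|)$, so it contributes at most $\exp(O(N))$
when summed over $J$. Since $S^8=o(r_0)$, we conclude that
$$
\psi(r)\le-N\Phi(r)+o(Nr_0)
$$
uniformly in our range. There $\Phi(r)\gg r_0$, while $|\psi_0|=o(Nr_0)$. This
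proves (\ref{psi}).

\medskip

{\em Step 4: the product formula.}
Each conjugate $q'\in U$ defines a complex place of $K$, of local degree $2$.
Distinct conjugates in $U$ define distinct places, since $U$ does not meet its
complex conjugate. We sum the bounds for $\ell_v$, weighted by the local degrees.
By Lemma \ref{padic},
$$
\sum_{p\le S^4}\log(1/\rho_p)=2\log S+O(1),
$$
so the total coefficient of $\tau'$ is $\log S+O(1)$. After enlarging $\rr'$ to
$\rr$, we obtain
\begin{eqnarray*}
\frac{2N}{[K:\Q]}\sum_{q'}\varphi(r(q'))&\le&
\Big(\frac{NS^4}{6}+\sum_\rr\tau\Big)\log S
+\sum_\rr\sum_iD_i\,\hat h(s_1P_{i1}+s_2P_{i2})\\
&&{}+2NS^4h(1:\xi:y_1:y_2)+O(NS^4).
\end{eqnarray*}
By (\ref{means}), the first term on the right is $\approx NS^4(\log S)/3$.

The set $\rr$ is invariant under $s_1\mapsto-s_1$. By the parallelogram law, the
second term equals $\sum_{i,j}D_i\hat h(P_{ij})\sum_\rr|s_j|^2$. By
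(\ref{heights}), (\ref{lm}) and (\ref{means}), it is at most
$$
(1+O(1/M))\,\frac{NdDS^2}{6e}\,h(q)+O(NS^4).
$$
The third term is at most $c_3NS^4(h(q)+1)$, with $c_3$ independent of $M$. Since
$DS^2\approx\kappa MS^4/\sqrt{40}$, it is absorbed by the error terms in the last
display. This gives (\ref{adm}) with $\delta$ and $\eta$ as stated, and completes
the proof of Proposition \ref{measure}.

\subsection{The Criterion}\label{subcrit}

\begin{prop}\label{criterion}
Consider a sequence of admissible triples for which $\delta\to\infty$,
$\eta/\delta\to\infty$, $\varphi'=O(1)$ and $\varphi=O(\delta\eta)$. Then
$$
\limsup\frac{I(\varphi)}{\delta\eta}\le e,
$$
where $e=[F:\Q(\theta)]$.
\end{prop}

\noindent{\bf Proof of Proposition \ref{criterion}}
Suppose not. Passing to a subsequence and replacing each $\varphi$ by a smaller
multiple, we may assume $I(\varphi)=ae\delta\eta$ for a fixed $a>1$. Fix $x$ with
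$\sqrt a<x<a$ and a large constant $c$. Put $n=\lceil cx\delta\rceil$ and
$H=cx\eta$, so that $n=o(H)$. We consider the functions
$$
f=\sum_{0\le i<n}\ \sum_{0\le l<e}a_{il}\,\theta^i\omega^l,\qquad
a_{il}\in\Z,\quad|a_{il}|\le\exp H .
$$
Far enough along the sequence they are bounded by $\exp(2H)$ on $|\zeta|\le2$. So
their Taylor coefficients in $\zeta$ satisfy $|f_j|\le2^{-j}\exp(2H)$.

For real $j\ge0$ put
$$
R(j)=\max_{r\ge0}\,(c\varphi(r)-jr)=\int_0^\infty\max(0,c\varphi'(r)-j)\,dr .
$$
This function is non-increasing and vanishes outside a fixed interval. Its
integral is $c^2I(\varphi)/2$. Summing over the integers $j\ge0$, we get
$$
2\sum_jR(j)\le c^2I(\varphi)+2c\max\varphi=(c^2ae+O(c))\,\delta\eta ,
$$
where the implied constant does not depend on $c$. On the other hand
$enH\ge c^2x^2e\delta\eta$, and $x^2>a$. When $c$ is large, the box principle
therefore gives a non-zero $f$ with
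$$
|f_j|\le2^{-j}\exp(2H-R(j))\quad\mbox{for all }j.
$$
The factor $2$ in front of $\sum R(j)$ accounts for the real and imaginary parts.
Since $R(j)+jr\ge c\varphi(r)$, we obtain
\begin{equation}\label{small}
\log|f|\le-c\varphi(r)+O(H)\qquad\mbox{on }|\zeta|=\exp(-r),\quad r\ge0 .
\end{equation}

The norm of $f$ from $F$ to $\Q(\theta)$ is a non-zero polynomial
$g\in\Z[\theta]$. It has degree at most $en+O(1)$ and logarithmic Mahler measure
at most $eH+o(H)$. Let $Z$ be the divisor of zeros of $f$ on $C$. It is defined
over $\Q$, and its image under $\theta$ is contained in the divisor of $g$.
Counting points with multiplicity, we thus have
\begin{equation}\label{cycle}
\deg Z\le en+O(1),\qquad\sum_{q\in Z}h(q)\le eH+o(H).
\end{equation}

The mean of $\log|g|$ on $|\zeta|=1$ is at least $(\deg g)\log\varrho$, because
the leading coefficient of $g$ is a non-zero integer. The other $e-1$ branches of
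$f$ are at most $\exp(O(H))$ there. So the mean of $\log|f|$ on this circle is at
least $-O(H)$. Jensen's formula and (\ref{small}) now give
$$
\sum_{q\in Z}\min(r(q),r)\ge c\varphi(r)-O(H)\qquad\mbox{for all }r\ge0 .
$$
We integrate against the positive measure $-d\varphi'$ on $(0,\infty)$, which has
bounded mass. The integral of $\min(r(q),r)$ is $\varphi(r(q))$, and that of
$\varphi(r)$ is $I(\varphi)$. Since $H=o(\delta\eta)$,
$$
\sum_{q\in Z}\varphi(r(q))\ge cI(\varphi)-O(H)=(cae+o(1))\,\delta\eta .
$$
But summing (\ref{adm}) over the Galois orbits in $Z$ and using (\ref{cycle}), we
find
$$
2\sum_{q\in Z}\varphi(r(q))\le(2cxe+o(1))\,\delta\eta .
$$
This contradicts $x<a$ and proves Proposition \ref{criterion}.

\section{Proofs of Main Results}\label{secproofs}

We now combine the two propositions of \S\ref{secapprox} and derive the
corollaries.

\bigskip

\noindent{\bf Proof of Theorem \ref{main}}
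Let $d>\sqrt{d_{11}d_{22}}+\sqrt{d_{12}d_{21}}$. For fixed $M$ and $S\to\infty$,
the triples of Proposition \ref{measure} satisfy the hypotheses of Proposition
\ref{criterion}. Hence
$$
\frac{3\kappa^2}{80}\le(1+O(1/M))\,\frac{\kappa d}{18\sqrt{40}} .
$$
Letting $M\to\infty$, we obtain
$$
d\ge\frac{27\kappa}{\sqrt{40}}=\frac{27\pi}{\sqrt{10\Delta}} .
$$
This holds for every such $d$, and the theorem follows.

\bigskip

\noindent{\bf Proof of Corollary \ref{cor1}}
Let $F$ be the field in $(i)$. We may assume that it is finite over
$\Q(\wp(\beta u))$. Write $\beta^2+b\beta+c=0$ with $b,c\in\oo$, and take
$$
(x_1,x_2)=(1,\beta+b),\qquad(y_1,y_2)=(u,\beta u).
$$
Then $x_1y_1=u$ and $x_2y_2=-cu$, so $d_{11}=d_{22}=0$. The points
$\exp_E(x_1y_2)$ and $\exp_E(x_2y_1)$ differ by the algebraic point $bP$.
Translation does not change the degree of a map from a curve to $E$, so
$$
d_{12}=d_{21}=[F:\Q(\wp(\beta u))].
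$$
Theorem \ref{main} now gives $(i)$.

If $(ii)$ were false, $F$ would equal $k(\beta,\wp(\beta u),\wp'(\beta u))$,
which has degree at most $8$ over $\Q(\wp(\beta u))$. This contradicts $(i)$,
since $27\pi/\sqrt{110}>8.08$.

\bigskip

\noindent{\bf Proof of Corollary \ref{cor2}}
Take $g_2=-1$ and $g_3=0$. The period lattice is $(1+i)\varpi\Z[i]$, so
$\Delta=4$, and
$$
\lem=-\frac{2\wp}{\wp'},\qquad\lem'=\frac{4\wp^2-1}{4\wp^2+1}.
$$
The point $\exp_E(\varpi)$ has order $2$ and is defined over $k=\Q(i)$. The
result is therefore a consequence of Corollary \ref{cor1} $(ii)$ with $u=\varpi$
and $\beta=\sqrt n$.

\end{document}
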